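\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}

\title{Four-coloring graphs on orientable surfaces\\ via 3-colorable bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $n$-vertex graph drawn in the orientable surface of genus $g$ is 4-colorable whenever
its handles can be cut along 3-colorable annuli of width at least $c(g+\log n)$, where $c$ is an absolute
constant; the rest of the graph is arbitrary. For triangulations, $n$ can be replaced by the number of vertices
of odd degree. We deduce Robertson's version of Gr\"unbaum's conjecture for locally planar triangulations of
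orientable surfaces with any bounded number of vertices of odd degree. We also show that such a triangulation
is 4-colorable unless it has the monodromy of Fisk's construction.
\end{abstract}

\section{Introduction}

Recall that the \emph{edge-width} of a graph drawn in a surface is the length of its shortest non-contractible
cycle. We call a vertex \emph{odd} if its degree is odd; a triangulation without odd vertices is \emph{Eulerian}.
Triangulations are assumed to be simple. We study to what extent the Four Color Theorem~\cite{AH} remains
valid on orientable surfaces.

With five colors, large edge-width is enough. Albertson and Stromquist~\cite{AS} proved this for the torus
and Thomassen~\cite{Th} for all surfaces, by cutting the surface along suitable cycles and using the spare
color to repair the cuts. With four colors it is not enough: Fisk~\cite{Fisk78} observed that a triangulation
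with exactly two odd vertices, which are adjacent, is never 4-colorable, and such triangulations can have
arbitrarily large edge-width. On the other hand, Hutchinson, Richter and Seymour~\cite{HRS} proved that Eulerian
triangulations of an orientable surface with large edge-width are 4-colorable.

It is open whether 4-colorability can be decided in polynomial time on any surface other than the sphere.
Dvořák, Moore, Seifrtová and Šámal~\cite{DMSS} proposed to approach this problem through triangulations
that are nearly Eulerian. They pointed out that all known generic obstructions are of this kind, such as Fisk's
and those derived from quadrangulations of the projective plane, and they studied precoloring extension
in the disk. Their proposal raises two structural questions. Which parts of a graph can be
responsible for the lack of a 4-coloring? And does allowing more odd vertices lead to
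obstructions of a new type?

There is a related problem to which no generic obstruction is known. A \emph{Gr\"unbaum coloring} of a triangulation
is a coloring of its edges by three colors such that every face sees all of them, i.e., a 3-edge-coloring of the dual.
Every 4-colorable triangulation has one. Gr\"unbaum~\cite{Gr} conjectured that so does every
triangulation of an orientable surface. This is true for the torus, by a recent theorem of Inoue, Kawarabayashi,
Miyashita, Mohar and Sonobe~\cite{IKMMS}, but false for genus at least five~\cite{Kochol}, and indeed at least
three~\cite{Ulrigg}. In 1994, Robertson conjectured that bridgeless graphs of large face-width on any fixed surface
have nowhere-zero 4-flows (see~\cite{IKMMS}, and also~\cite{AABH}). For triangulations this says the following.

\begin{conjecture}[Robertson]\label{conj-rob}
For every surface $\Sigma$ there exists $w$ such that every triangulation of $\Sigma$ of edge-width at least $w$
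has a Gr\"unbaum coloring.
\end{conjecture}

The conjecture is known for Eulerian triangulations~\cite{HRS,KMMNNOV}, but it is open on every
orientable surface of genus at least two.

In this paper, we show that the method of cutting and repairing works with four colors, provided that the graph is
3-colorable near the cuts. Throughout, $\Sigma$ is the closed orientable surface of genus $g\ge 1$. Let $G$ be a graph
drawn in $\Sigma$. A \emph{band of width $w$} is a closed annulus $A\subset\Sigma$ containing $w$ pairwise disjoint cycles of $G$,
two of which form the boundary of $A$ and all of which are homotopic to these two within $A$. The band is \emph{3-colorable} if the
subgraph of $G$ drawn in $A$ is. A \emph{system of bands} is a set of pairwise disjoint bands whose union has
connected complement. Cutting along a system of $h$ bands lowers the genus by $h$.

\begin{theorem}\label{thm-graphs}
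There exists an absolute constant $c$ such that every $n$-vertex graph drawn in $\Sigma$ that has a system of $g$
3-colorable bands of width at least $c(g+\log n)$ is 4-colorable.
\end{theorem}

Nothing is assumed outside the bands, nor about the edge-width. In particular, the theorem contains the
Four Color Theorem, which we use as a black box. For triangulations, the width does not need to depend on $n$.
This is our main result.

\begin{theorem}\label{thm-main}
There exists an absolute constant $c$ such that the following holds. Let $G$ be a triangulation of $\Sigma$ with at
most $k$ odd vertices, and suppose that $G$ has a system of $h$ 3-colorable bands of width at least $c(g+\log(k+2))$.
\begin{itemize}
\item If $h=g$, then $G$ is 4-colorable.
\item If $h=g-1$, then $G$ has a Gr\"unbaum coloring.
\end{itemize}
\end{theorem}

If $k$ is bounded and the edge-width is large, then $g-1$ such bands always exist. This gives
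Conjecture~\ref{conj-rob} for all nearly Eulerian triangulations of orientable surfaces.

\begin{theorem}\label{thm-grun}
For all $g$ and $k$ there exists $w$ such that every triangulation of $\Sigma$ with at most $k$ odd vertices
and edge-width at least $w$ has a Gr\"unbaum coloring.
\end{theorem}

The last band can be missing in only one situation. To describe it, we need the notion of monodromy~\cite{Fisk77,HRS}.
Consider a closed curve avoiding the vertices of a triangulation. Color the vertices of its first face by three colors, and
propagate this coloring from face to face along the curve. On returning to the first face, the colors have been permuted;
this permutation is the \emph{monodromy} of the curve. It does not change when the curve is moved over a vertex of even
degree. Thus it defines a homomorphism to $S_3$ from the fundamental group of the surface punctured at the odd vertices.

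If $J$ is a connected subgraph with only contractible cycles, then the \emph{inside} of $J$ is the union of $J$ and
the disks bounded by its cycles. The \emph{monodromy around $J$} is that of the boundary of a small disk neighborhood
of the inside, and is defined up to conjugation. Around a single odd vertex it is a transposition. In
Fisk's construction, it has order three around the edge joining the two odd vertices.

\begin{theorem}\label{thm-fisk}
For all $g$ and $k$ there exist $s<w$ such that the following holds. Let $G$ be a triangulation of $\Sigma$ with
at most $k$ odd vertices and edge-width at least $w$. If $G$ is not 4-colorable, then it has connected subgraphs
$J_1,\ldots,J_p$ with at most $s$ edges in total, such that
\begin{itemize}
\item their insides are pairwise disjoint and together contain all odd vertices,
\item the monodromy around $J_1$ has order three, and
\item the monodromy around each of $J_2,\ldots,J_p$ is trivial.
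\end{itemize}
\end{theorem}

So, as far as monodromy can tell, Fisk's obstruction is the only one. For $k=0$ we recover the theorem of Hutchinson,
Richter and Seymour. As another example, $G$ is 4-colorable as soon as one of its odd vertices does not
share the inside of a connected subgraph with at most $s$ edges with another odd vertex.

Our results leave open both Conjecture~\ref{conj-rob} in general and the complexity of 4-colorability. Moreover, the condition
in Theorem~\ref{thm-fisk} is only necessary. We expect that in the exceptional case, colorability
is decided by Fisk's parity condition (see Observation~\ref{obs-parity}).

\begin{conjecture}
Under the assumptions of Theorem~\ref{thm-fisk}, with $w$ large enough, $G$ is 4-colorable if and only if every subgraph that is drawn in a disk and contains
all odd vertices of $G$ has a proper coloring by $\ZZ_2^2$ in which the colors of these vertices sum to zero.
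\end{conjecture}

The paper is organized as follows. In Section~\ref{sec-maps}, we pass to the dual and record the bands by a labeling of its faces.
In Section~\ref{sec-curv}, we eliminate faces of length two and four as far as the labeling permits, and show that
the curvature remaining in the bands is polynomial in $k$ and $g$. In Section~\ref{sec-color}, we give a single color to one
of the three color classes of each band. As in~\cite{DMSS}, this leaves a 3-coloring problem in a bipartite graph.
We show that this problem transmits no constraints across the band, and prove Theorems~\ref{thm-graphs} and~\ref{thm-main}.
In Section~\ref{sec-mono}, we find the bands needed for Theorems~\ref{thm-grun} and~\ref{thm-fisk}.

\section{Labeled maps}\label{sec-maps}

Besides the Four Color Theorem, we use the following result, which is needed only for Gr\"unbaum colorings.
The \emph{face-width} of a drawing is the minimum number of points in which a non-contractible closed curve meets it.

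\begin{theorem}[Inoue et al.~\cite{IKMMS}]\label{thm-torus}
Every 2-edge-connected graph drawn in the torus with face-width at least three has a nowhere-zero 4-flow.
In particular, if it is cubic, then it is 3-edge-colorable.
\end{theorem}

This settles the case $h=0$ of Theorem~\ref{thm-main}. Until the end of the proof of that theorem, we fix $G$, $k$ and the bands
$A_1,\ldots,A_h$, where $h\in\{g-1,g\}$ and $h\ge 1$. Let $m=\lceil c_0(g+\log(k+2))\rceil$ for a sufficiently large absolute constant $c_0$.
We assume that the bands have width at least $2m+4$.

All homology is over $\ZZ_2$. A subset of $\Sigma$ \emph{carries} the classes in the image of its first homology
group in $H_1(\Sigma)$. Let $\gamma_i$ be the class of a boundary cycle of $A_i$. The classes $\gamma_1,\ldots,\gamma_h$
are linearly independent, and we let $\Lambda$ be their span.

A \emph{map} is a drawing in a closed orientable surface of a cubic multigraph, possibly together with some disjoint
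vertex-free circles that also count as edges, such that every edge is incident with two distinct faces.
We call the faces \emph{regions}. They do not have to be disks, but the closure $[X]$ of the union of any set $X$ of regions is a
compact subsurface. The \emph{degree} $\deg F$ of a region $F$ is the number of vertices on its boundary, and $F$ is
\emph{odd} if its degree is odd. A \emph{square} or a \emph{hexagon} is a region that is a disk of degree four or six, respectively.
The \emph{curvature} of $F$ is
$$\kappa(F)=6\chi(F)-\deg F,$$
where $\chi$ is the Euler characteristic. For a map $M$, let $M^*$ be the multigraph drawn in the same surface with one vertex in each region and one edge
across each edge of $M$. We identify its vertices with the regions. Let $n_j(X)$ be the number of vertices of $M$ incident with
exactly $j$ regions of $X$.

\begin{observation}\label{obs-gb}
Every set $X$ of regions satisfies $\sum_{F\in X}\kappa(F)=6\chi([X])+n_2(X)-n_1(X)$.
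\end{observation}
\begin{proof}
Circles do not contribute to the Euler characteristic. Apart from them, $[X]$ has $n_1+n_2$ edges on its boundary and $(3n_3+n_2)/2$ other edges.
Hence $\chi([X])=\sum_{F\in X}\chi(F)-(n_3+n_2)/2$. It remains to note that $\sum_{F\in X}\deg F=n_1+2n_2+3n_3$.
\end{proof}

\begin{observation}[Fisk~\cite{Fisk78}]\label{obs-parity}
In a proper 4-coloring of the regions of a map, the numbers of odd regions of the four colors have the same parity.
\end{observation}
\begin{proof}
Let $t_a$ be the number of vertices at which the color $a$ is missing. The edges between regions of two given colors
match up the vertices at which one of the other two colors is missing. Hence all $t_a$ have the same parity.
The degrees of the regions of color $a$ sum to $\sum_{b\ne a}t_b$.
\end{proof}

The \emph{labels} are the pairs $(i,j)$ with $1\le i\le h$ and $1\le j\le 2m$, and the \emph{blank} label $*$.
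A \emph{window} is a multiset of three consecutive terms of one of the sequences
$$*,\ *,\ *,\ (i,1),\ (i,2),\ \ldots,\ (i,2m),\ *,\ *,\ *.$$
A region with label $(i,j)$ is an \emph{$i$-region} and has \emph{level} $j$. Consider a map in $\Sigma$ with labeled regions.
Let $\Gamma_i$ be the union of the edges between an $i$-region of level at most $m$ and an $i$-region of level greater than $m$.
Let $O_i$ be the closure of the union of the regions that are not $i$-regions.
The labeled map is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] The three labels at each vertex form a window, the two labels at each edge are contained in a window, and at most $k$ regions are odd.
\item[(A2)] For each $i$, the class of $\Gamma_i$ is $\gamma_i$.
\item[(A3)] For each $i$, the set $O_i$ is connected and carries every class that has intersection number zero with $\gamma_i$.
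\item[(A4)] For any two regions $F$ and $F'$, the set $[\{F,F'\}]$ carries only classes from $\Lambda$.
\end{itemize}
By (A1), each $\Gamma_i$ is a disjoint union of simple closed curves, so (A2) makes sense.
Since the intersection form is non-degenerate, (A3) implies that
\begin{equation}\label{eq-inband}
\text{every closed curve disjoint from $O_i$ has class $0$ or $\gamma_i$.}
\end{equation}

The \emph{link} of a label is the graph whose edges are the pairs completing it to a window. The labels seen along a boundary
component of a region of non-zero length form a closed walk in the link of its label. Omitting $i$, the link of a level $j$ with $3\le j\le 2m-2$ is the path
$j-2,j-1,j+1,j+2$. The link of $2$ is the path $*,1,3,4$, and the link of $1$ is the path $*,2,3$ with a loop at $*$.
The levels $2m-1$ and $2m$ are symmetric. The link of $*$ consists of a loop at $*$ and $2h$ paths of length two starting at $*$.
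Thus every link is a tree with at most one loop. In particular, every odd $i$-region has level $1$ or $2m$ and has a blank neighbor.

\begin{lemma}\label{lemma-label}
The dual of $G$ has an admissible labeling.
\end{lemma}
\begin{proof}
We label the vertices of $G$. Those outside the bands are blank. Let $C$ and $C'$ be the boundary cycles of $A_i$ and let
$\psi$ be a proper coloring of the subgraph in $A_i$ by $\ZZ_3$. The cost of traversing an edge of this subgraph from $u$ to $v$ is the element
of $\{1,2\}$ congruent to $\psi(v)-\psi(u)$. The cost of starting at a vertex $v$ of $C$ is the element of $\{-2,-1,0\}$
congruent to $\psi(v)$. Let $\lambda(v)$ be the minimum cost of a walk in $A_i$ from $C$ to $v$.

Then $\lambda\equiv\psi\pmod 3$, and the values of $\lambda$ at adjacent vertices differ by at most two. Hence the values
on each face in $A_i$ are three consecutive integers. We have $\lambda\le 0$ on $C$, and every vertex with $\lambda\le0$ is joined to $C$ through such
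vertices. By the assumption on the width, $\lambda>2m$ on $C'$. Let $P$ be the component containing $C'$ of the subgraph induced by the vertices with $\lambda>2m$.

The vertices of $P$ and those with $\lambda\le 0$ are blank. A vertex with $1\le\lambda(v)\le 2m$ gets the label $(i,\lambda(v))$.
Each remaining vertex $v$ of $A_i$ gets the label $(i,j)$, where $j\in\{2m-2,2m-1,2m\}$ is congruent to $\lambda(v)$ modulo three.

Now (A1) holds. The set $\Gamma_i$ is the frontier, within $A_i$, of the union of the regions with $\lambda\le m$. This union
contains $C$ and avoids $C'$, which gives (A2). The set $O_i$ contains the complement of $A_i$, and all blank vertices
of $A_i$ are joined to $C\cup C'$ through blank vertices. This gives (A3). Finally, since $G$ is simple, the closure of the union of two regions
is a disk or two disjoint disks, which gives (A4).
\end{proof}

We say that a map in $\Sigma$ is \emph{colorable} if its regions are 4-colorable (when $h=g$), or if its edges are
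3-colorable (when $h=g-1$). By Lemma~\ref{lemma-label}, it suffices to prove that every admissible labeled map is colorable.
Suppose that this is false, and let $M$ be a counterexample with the fewest regions.

\section{Curvature}\label{sec-curv}

We start with the classical reductions of faces of length two and four. A \emph{witness} is a cycle $T$ of $M^*$ of length three or four such that
\begin{itemize}
\item for every $i$, some region on $T$ is not an $i$-region, and
\item every disk bounded by $T$ contains an odd region.
\end{itemize}

\begin{lemma}\label{lemma-reduce}
No region of $M$ is a disk of degree zero or two, and every square lies on a witness.
\end{lemma}
\begin{proof}
Let $F$ be a disk of degree zero, two or four. In the first two cases, delete an edge of $F$, thereby merging $F$ with a neighbor $F_1$.
If $F$ is a square, let $F_1,\ldots,F_4$ be the regions across its edges, in cyclic order. Their labels form a closed walk of length four in
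a tree with at most one loop, and thus two opposite regions have the same label. We choose the notation so that these are $F_1$ and $F_3$,
and so that they are blank if some two opposite regions are both blank. Suppose for now that $F_1$ and $F_3$ are not adjacent
(they may coincide), and delete the two edges separating them from $F$.

In all cases, we suppress the vertices of degree two and give the merged region the label of $F_1$. The result is a labeled map $M'$
with fewer regions.

If $M'$ is colorable, then so is $M$. For colorings of regions, the neighbors of $F$ use at most three colors. For colorings of edges, the only
non-trivial case is that of a square, which was replaced by two strands. If these have the same color, we use the other two colors alternately on the square.
Otherwise, the two deleted edges get the third color, and each of the other two edges of the square gets the color of the strand not containing it.

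The condition (A1) holds in $M'$, since merging regions does not increase the number of odd ones and all other degrees keep their parity.
Each $\Gamma_i$ is either unchanged or changed by the boundary of the disk $F$, so (A2) holds. The set $O_i$ can lose only $F$, and this
happens only when $F$ is blank and $F_1$ is an $i$-region. By the choice of $F_1$, the disk $F$ then shares at most one edge with the rest of $O_i$.
Hence (A3) is preserved. By the minimality of $M$, the map $M'$ violates (A4).

If $F$ has degree zero or two, then it meets the closure of the union of $F_1$ and any other region in an arc or in its whole boundary, and (A4) is preserved.
Thus $F$ is a square, and $[\{F,F_1,F_3,F'\}]$ carries a class outside $\Lambda$ for some region $F'$. Since $M$ satisfies (A4), the class
of a closed curve modulo $\Lambda$ depends only on the sequence of regions it traverses. Therefore, some cycle of length at least three of $M^*$ on these regions has
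a class outside $\Lambda$. It is not a triangle: as $F_1$ and $F_3$ are not adjacent, any such triangle consists of three regions meeting at a vertex of $F$.
Hence it is a 4-cycle $FF_1F'F_3$. This cycle bounds no disk, and by \eqref{eq-inband} it does not consist of $i$-regions. So it is a witness.

It remains to consider the case that $F$ is a square and $F_1$ is adjacent to $F_3$. Having the same label, these two regions are blank. Let $T$ be
a triangle $FF_1F_3$ of $M^*$ that crosses the two opposite edges of $F$. Suppose that $T$ bounds a disk, and collapse the outside of this disk to a vertex.
We obtain a map in the sphere in which the remnant of $F$ has degree three. Color its regions by four colors. The color missing at the new vertex
is not used on the remnants of $F$, $F_1$ and $F_3$. If there were no other odd regions, this color would appear on no odd region, while
the color of $F$ would appear on exactly one. This contradicts Observation~\ref{obs-parity}. Hence $T$ is a witness.
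\end{proof}

A region is \emph{deep} if it is not blank and its level is between $5$ and $2m-4$. Since a witness has length at most four and does not consist of $i$-regions,
it contains no deep region. Deep regions are not odd, so by Lemma~\ref{lemma-reduce} their curvature is non-positive.
A \emph{deep component} is a component of the subgraph of $M^*$ induced by the deep regions.

The number of squares in $M$ need not be bounded. However, a few witnesses suffice to separate all of them from a given deep component. We use the fact that,
by Euler's formula, if $K_{3,t}$ can be drawn in $\Sigma$, then $t\le 4g+2$.

\begin{lemma}\label{lemma-curv}
There is an absolute constant $c_1$ such that every deep component $Q_0$ satisfies
$$\sum_{F\in Q_0}|\kappa(F)|\le K,\qquad\text{where }K=(k+g+2)^{c_1}.$$
\end{lemma}
\begin{proof}
For a set $\TT$ of witnesses, let $Y$ be the set of regions lying on them, and let $Q$ be the component of $M^*-Y$ containing $Q_0$.
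Choose $\TT$ to be minimal such that $Q$ contains no square; this is possible by Lemma~\ref{lemma-reduce}. For each $T\in\TT$, there is a path in $M^*$
from $Q_0$ to a square that avoids the other members of $\TT$. Let $F_T$ be its first region outside $Q$. Then $F_T$ has a neighbor in $Q$, and it lies
on $T$ and on no other member of $\TT$.

Let $p=k+12g+7$. We claim that $|\TT|\le 48p^4$. Otherwise, by the sunflower lemma~\cite{ER}, there are $p$ members of $\TT$ whose
vertex sets pairwise intersect in the same set $Y_0$. Note that $|Y_0|\le 3$, and that $F_T\notin Y_0$ for each of these cycles $T$.

Suppose first that $|Y_0|\ge 2$. On each of the $p$ cycles $T$, consider the segment that contains $F_T$ and joins two consecutive elements of $Y_0$.
At least $p/3>4g+2$ of the segments have the same two ends. Together with $Q$, they give a minor $K_{3,4g+3}$ of $M^*$, which is impossible.

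Hence $|Y_0|\le 1$. The union $H$ of the $p$ cycles has a cycle space of dimension $p$, and thus it has at least $p-2g+1$ faces.
Each of the two sides of each cycle is incident with a single face of $H$. Because of the regions $F_T$, at least one side of each cycle is incident with the face containing $Q$.
The remaining faces, of which there are at least $p-2g$, are therefore incident with at most $p$ sides in total. So at least $p-4g$ of them are incident with exactly
one side. At most $g$ of these have positive genus. The others are disjoint disks bounded by witnesses, and each contains an odd region.
Hence $p-5g\le k$, a contradiction.

We conclude that $|Y|\le 192p^4$. Each component of $\Sigma\setminus[Q]$ contains a region of $Y$, and thus $\chi([Q])\ge 2-2g-|Y|$.
A vertex counted by $n_1(Q)$ is incident with two regions of $Y$. Any two regions of $Y$ share at most $4g+2$ such vertices, as otherwise
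we again obtain a drawing of $K_{3,4g+3}$. By Observation~\ref{obs-gb},
$$\sum_{F\in Q}\kappa(F)\ge -12g-6|Y|-(4g+2)|Y|^2.$$
The only regions of $Q$ with positive curvature are odd disks, and they contribute at most $5k$. Thus the total negative curvature in $Q$ is bounded by a fixed
polynomial in $k$ and $g$.
\end{proof}

Non-positive curvature also makes sets of deep regions as sparse as plane graphs of girth six.

\begin{lemma}\label{lemma-sparse}
Let $X$ be a set of deep $i$-regions, no three of which meet at a vertex. The number $e$ of edges of $M^*$ with both ends in $X$ is at most $\frac32|X|+3g$.
\end{lemma}
\begin{proof}
No region is a disk of degree zero, so a region $F$ with $t$ circles among its edges satisfies $\chi(F)\le 1-t/2$. Gluing two regions along an edge that is not a circle
lowers the Euler characteristic by one. Hence $\chi([X])\le|X|-e$. If $d$ components of $\Sigma\setminus [X]$ are disks, then
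$$2-2g\le |X|-e+d.$$

Every region of positive curvature is odd or a square. An odd $i$-region has a blank neighbor, and a square is joined to $O_i$ by a witness,
which avoids $X$. Since $O_i$ is connected, all regions of positive curvature lie in a single component of $\Sigma\setminus[X]$.
Consider any other component that is a disk, and let $X'$ be the set of its regions. Observation~\ref{obs-gb} gives $n_1(X')\ge 6$. Each vertex counted by $n_1(X')$
is an end of an edge between two regions of $X$, and is counted for only one component. Therefore $d\le 1+2e/6$, and the inequality follows.
\end{proof}

\section{Coloring the bands}\label{sec-color}

For each $i$, the $i$-regions form two \emph{halves}, consisting of those of level at most $m$ and of those of level greater than $m$.
We treat all $2h$ halves in the same way. In the second half we replace each level $j$ by $2m+1-j$, so that in both halves the levels run from $1$ to $m$.

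Fix a half. Its regions of level divisible by three are \emph{pivots}, and the other ones are \emph{ordinary}. Let $b=m-20$, and let
$B$ be the subgraph of $M^*$ induced by the ordinary regions of level at most $b+2$. This multigraph is bipartite, according to the level modulo three.
Call a vertex of $B$ \emph{low} if its level is at most two, \emph{high} if its level is greater than $b$, and \emph{internal} otherwise.
We apply the following operations to $B$ as long as possible, counting parallel edges in the degrees and regarding two parallel edges as a cycle.
\begin{itemize}
\item Delete an internal vertex of degree at most two.
\item Among the cycles consisting of internal vertices of degree three, choose a shortest one and delete its vertices.
\end{itemize}
Let $B'$ be the resulting multigraph. Its internal vertices have degree at least three, and those of degree exactly three induce a forest.

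The next lemma is the key step. Its proof combines Gallai's count of edges in critical graphs~\cite{Gallai} with the exponential growth
argument familiar from the theory of hyperbolic families~\cite{PT}.

\begin{lemma}\label{lemma-gap}
No path of $B'$ joins a low vertex to a high vertex.
\end{lemma}
\begin{proof}
Otherwise, $B'$ contains a path $P$ of internal deep regions from level at most $6$ to level at least $b-1$. Let $Q_0$ be the deep component containing $P$.
For $j\ge0$, let $X_j$ be the set of vertices of $B'$ that belong to $Q_0$ and have level between $9+2j$ and $b-4-2j$.

We first bound $|X_0|$. A region of curvature zero is a hexagon or an annulus bounded by two circles. Let $F\in X_0$ and suppose that $\kappa(F)=0$.
Since $F$ has degree at least three in $B'$, it is a hexagon. Its neighbors are alternately pivots and ordinary regions; let $F'$ be a pivot among them.
Suppose that $F'$ and all its neighbors have curvature zero, so that they are hexagons as well. The neighbors of $F'$ are internal vertices of degree three in $B$,
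and they form a closed walk of length six in $B$ in which consecutive edges are distinct. If a vertex of this walk belongs to $B'$, then so do all its edges.
Hence the whole walk belongs to $B'$, and it contains a cycle of internal vertices of degree three. This is a contradiction.

Consequently, each region of $X_0$ has negative curvature, or is a hexagon adjacent to a region of negative curvature, or is adjacent to such a hexagon.
All the regions involved belong to $Q_0$. A region $F$ of negative curvature has degree at most $7|\kappa(F)|$. By Lemma~\ref{lemma-curv},
$$|X_0|\le K+7K+42K=50K.$$

Next, suppose that $|X_{j+1}|=x$ and that $t$ of these vertices have degree three in $B'$. Since those induce a forest, at least $2t$ edges of $B'$ are incident with them.
Counting degrees shows that at least $(4x-t)/2$ edges are incident with $X_{j+1}$. Hence, the number of edges of $B'$ incident with $X_{j+1}$ is at least
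$$\tfrac15\cdot 2t+\tfrac45\cdot\tfrac{4x-t}{2}=\tfrac85x.$$
All these edges have both ends in $X_j$, and no three ordinary regions meet at a vertex. Lemma~\ref{lemma-sparse} gives
$\frac85|X_{j+1}|\le\frac32|X_j|+3g$, and thus
$$|X_{j}|\le\left(\tfrac{15}{16}\right)^j\cdot 50K+32g.$$
So $|X_{j_0}|\le 32g$ for some $j_0=O(\log K)=O(g+\log(k+2))$.

On the other hand, $P$ contains a region of level $9+2j$ or $10+2j$, and so $|X_{j+1}|<|X_j|$ whenever $10+2j\le b-4-2j$.
Since $c_0$ is large, this applies to all $j\le j_0+32g$, which is a contradiction.
\end{proof}

Let $I$ be the set consisting of all blank regions and, for each half, of all vertices of $B'$ that are joined in $B'$ to a low vertex
(including the low vertices themselves). These are the regions that will be colored using the Four Color Theorem or Theorem~\ref{thm-torus}.
A \emph{piece} is a component of the subgraph of $M^*$ induced by the regions of one half that do not belong to $I$.
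The regions of a piece have level at least three. Hence their neighbors in $I$ are ordinary regions of the same half.

We use the elements of $\ZZ_2^2$ as colors. Assign \emph{standard colors} to the four original levels $m-1,m,m+1,m+2$ so that any three consecutive ones are distinct.
If all regions of these levels get their standard colors, then there are no conflicts across the curves $\Gamma_i$.

\begin{lemma}\label{lemma-extend}
Let $W$ be a piece and let $\alpha$ be a color. For each edge $e$ of $M$ between $W$ and $I$, let $\theta(e)$ be a color different from $\alpha$.
Then $W$ has a proper 4-coloring $\varphi$ such that
\begin{itemize}
\item the regions of levels $m-1$ and $m$ have their standard colors,
\item $\varphi(F)\ne\theta(e)$ whenever $e$ is an edge between $F\in W$ and $I$, and
\item every pivot of $W$ with a neighbor in $I$ has color $\alpha$.
\end{itemize}
\end{lemma}
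\begin{proof}
We first color the levels, permuting the colors gradually as in~\cite{AM}. We want a sequence $a_1,\ldots,a_m$ of colors in which any three consecutive terms are distinct,
$a_j=\alpha$ for all $j\le b+2$ divisible by three, and $a_{m-1}$ and $a_m$ are standard. Start with a sequence of period three up to $a_{b+2}$.
At each further step $j$, we may either repeat $a_{j-3}$ or exchange it for the color missing among the last three terms. Any assignment of distinct colors to the three residue classes
can be turned into any other by at most four such exchanges, and each exchange takes at most three steps. Thus the sequence exists.

Give the color $a_j$ to each region of $W$ of level $j$, except for those deleted during the construction of $B'$. This partial coloring is proper.
By Lemma~\ref{lemma-gap} and the definition of $I$, the only colored regions with a neighbor in $I$ are pivots of level at most $b+2$. They have color $\alpha$,
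so the three conditions hold so far.

Now color the deleted regions of $W$ in the reverse order of their deletion, using the three colors different from $\alpha$. All pivots adjacent to them have color $\alpha$.
Each edge of $B$ leading to an already colored region or to $I$ forbids one color. A vertex deleted by the first operation has at most two such edges and can be colored.
A cycle deleted by the second operation is even and chordless, and each of its vertices has one such edge. Since even cycles are 2-choosable, it can be colored too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We show that $M$ is colorable, contrary to its choice. By (A2), the disjoint simple closed curves forming $\Gamma=\Gamma_1\cup\cdots\cup\Gamma_h$
include $h$ curves with linearly independent classes. Hence $\Sigma\setminus\Gamma$ is contained in a connected surface of genus $g-h$.

Suppose that $h=g$. Deleting the edges that cross $\Gamma$ from $M^*$ leaves a planar graph. Contract each piece of it to a single vertex, and
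4-color the resulting planar graph. Keep the colors on $I$. Apply Lemma~\ref{lemma-extend} to each piece $W$, where $\alpha$ is the color of the vertex representing $W$ and
$\theta(e)$ is the color of the region of $I$ incident with $e$. This gives a proper 4-coloring of all regions of $M$.

Suppose now that $h=g-1$. The subsurface $[I]$ is disjoint from $\Gamma$, and so its components have genus at most one. Attach a disk, called a \emph{cap}, to each of its boundary
components. Keep the edges of $M$ incident with regions of $I$, and suppress the vertices of degree two. We obtain maps in spheres and possibly in a torus,
whose regions are the elements of $I$ and the caps.

We claim that the map in the torus has face-width at least three. Otherwise, some non-contractible simple closed curve $C$ lies in the closure of one region or of two adjacent regions.
There is a closed curve in the interior of $[I]$ that has odd intersection number with $C$. This curve avoids $\Gamma$, and so it has intersection number zero with every class in $\Lambda$.
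If the regions containing $C$ belong to $I$, this contradicts (A4). Otherwise, one of them is a cap and the other is a neighbor of this cap. The boundary of the cap is incident only with $i$-regions for some $i$,
since the regions of pieces have level at least three. By pushing $C$ out of the cap onto its boundary, we obtain a closed curve in $\Sigma$ disjoint from $O_i$. This contradicts \eqref{eq-inband}.

All components of our maps are bridgeless. In the torus, one component has face-width at least three and the others are planar~\cite[Section 5.5]{MT}.
By the Four Color Theorem and Theorem~\ref{thm-torus}, the edges of the maps can be properly colored by the non-zero elements of $\ZZ_2^2$.
For an edge $e$ of $M$ incident with $I$, let $\theta(e)$ be the color of the edge containing it. Apply Lemma~\ref{lemma-extend} to each piece, with $\alpha=0$, to obtain
a proper coloring $\varphi$ of all regions outside $I$. Give an edge $e$ of $M$ between regions $F$ and $F'$ the color
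$$\begin{cases}
\theta(e)&\text{if $F,F'\in I$,}\\
\theta(e)+\varphi(F)&\text{if $F\notin I$ and $F'\in I$,}\\
\varphi(F)+\varphi(F')&\text{if $F,F'\notin I$.}
\end{cases}$$
These colors are non-zero, so it suffices to check that they sum to zero at each vertex $v$. This is clear if none or all of the regions at $v$ belong to $I$.
If exactly one does, then $v$ was suppressed, the two values of $\theta$ at $v$ are equal, and the sum is zero. If exactly two do, then they are ordinary.
The third region is then a pivot and has color $0$, so the three edges at $v$ keep their colors from $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-graphs}]
We extend the graph to a triangulation with $O(n+g)$ vertices in which the bands are still 3-colorable. Theorem~\ref{thm-main} then applies with $k=O(n+g)$.

Fix a 3-coloring of each band. By adding $O(n+g)$ paths of length three, we make all faces disks; the colorings extend to these paths.
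Consider a face in a band, with boundary walk $v_1\ldots v_t$. For each $j$, add a vertex $w_j$ adjacent to $v_j$ and $v_{j+1}$, and give it the third color.
If $w_{j-1}$ and $w_j$ have different colors, join them by an edge. Otherwise, add a vertex adjacent to $w_{j-1}$, $v_j$ and $w_j$. The new vertices form a properly colored cycle.
As long as it has length at least four and contains three consecutive vertices of distinct colors, cut off the middle one by a chord. We end with a triangle or with a 2-colored cycle,
and in the latter case we add a vertex of the third color adjacent to all of it. The faces outside the bands are filled in the same way, ignoring the colors.
\end{proof}

\section{Monodromy}\label{sec-mono}

A band of a triangulation is 3-colorable if it contains no odd vertex and the monodromy along it is trivial, since a coloring
of one face then propagates consistently to the whole band. As in the Eulerian case~\cite{HRS}, we first look for curves with trivial monodromy.
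By a \emph{system of curves} we mean a set of pairwise disjoint simple closed curves whose union does not separate the surface.

\begin{lemma}\label{lemma-curves}
Let $P\subset\Sigma$ be a finite set and let $\rho:\pi_1(\Sigma\setminus P)\to S_3$ be a homomorphism. Then $\Sigma\setminus P$ contains a system of $g-1$ curves
on which $\rho$ is trivial. It contains such a system of $g$ curves, unless $\rho$ is non-trivial around exactly one point of $P$ and has order three around that point.
\end{lemma}
\begin{proof}
Let $D$ be a disk containing $P$ in its interior, and let $N$ be the closure of its complement. Note first that if $a$ and $b$ are standard generators of a torus with one hole, and
$\rho(a)$ and $\rho(b)$ commute, then they lie in a cyclic group of order at most three. Hence $\rho$ is trivial on one of the non-separating simple curves $a$, $b$, $ab$ and $ab^{-1}$.

Suppose that $g\ge 2$. On $N$, the sign of $\rho$ is given by the intersection number with a homology class. This class is zero or is represented by a non-separating simple closed curve.
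In either case, $N$ contains a torus with one hole on which $\rho$ takes only even permutations as values, and thus a non-separating simple curve on which $\rho$ is trivial. Cut along
this curve and cap the two holes. Then $\rho$ induces a homomorphism for the new surface. We apply induction and move the resulting curves off the caps.

Hence, we can assume that $g=1$, and we need to find one curve. Let $a$ and $b$ be standard generators for $N$, based at a point of its boundary. We can assume that $\rho(a)$ and $\rho(b)$ do not commute,
and after changing the generators, that $\rho(a)$ is a transposition and $\rho(b)$ has order three. Then $\rho$ is non-trivial on the boundary of $D$, and thus around some point of $P$.

Suppose that $D$ contains a simple based loop that surrounds a single point of $P$ and whose value is a transposition $\tau$. Dehn twists along $b$ turn $a$ into non-separating simple based loops in $N$
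whose values are all three transpositions. Take the one with value $\tau$, and merge it with the loop in $D$ at the base point. The resulting simple closed curve is non-separating, and $\rho$ is trivial on it.

Otherwise, the values around all points of $P$ are even permutations, and we can assume that at least two of them are non-trivial. Cut the torus along $b$. On the resulting punctured annulus,
$\rho$ takes values in the group of order three. For each $P'\subseteq P$, some simple closed curve separates one end of the annulus together with $P'$ from the other end together with $P\setminus P'$.
Its value is the product of $\rho(b)$ and the values around the points of $P'$. As two of these values are non-trivial, the product is the identity for a suitable $P'$.
\end{proof}

To turn the curves into bands, we use the theorem of Robertson and Seymour on rooted minors in surfaces~\cite{RS7,RS12} (see~\cite{Dv} for an exposition).
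We state it for drawings with short faces. Loops and parallel edges are allowed.

\begin{theorem}[Robertson and Seymour]\label{thm-rs}
For every graph $H$ drawn in $\Sigma$ and all distinct $v_1,\ldots,v_p\in V(H)$, there exists $q$ such that the following holds.
Let $G'$ have a 2-cell drawing in $\Sigma$ with faces of length at most three and edge-width greater than $q$. Let $u_1,\ldots,u_p$ be vertices of $G'$, no two of which lie
in the inside of the same connected subgraph with at most $q$ edges. Then the drawing of $H$ can be obtained from that of $G'$ by deleting vertices and edges, contracting non-loop edges
and applying a homeomorphism of $\Sigma$, in such a way that each $u_j$ is taken to $v_j$.
\end{theorem}

The hypothesis is usually phrased in terms of the metric of a respectful tangle. When faces have length at most three, two vertices that are close in this metric
lie in the inside of a small connected subgraph. The minor can be required to respect the drawing because $H$ can be extended to a 3-connected graph of large face-width,
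and such a graph has a unique drawing in $\Sigma$~\cite{RV}.

\begin{proof}[Proof of Theorems~\ref{thm-grun} and~\ref{thm-fisk}]
Let $d=\lceil c(g+\log(k+2))\rceil$, with $c$ from Theorem~\ref{thm-main}. For each $p\le k$, fix a set $P$ of $p$ points of $\Sigma$. There are finitely many homomorphisms
$\pi_1(\Sigma\setminus P)\to S_3$. For each of them, take the system given by Lemma~\ref{lemma-curves}, with $g$ curves whenever possible, and replace each curve by $d$ close parallel copies.
Put the systems for different homomorphisms in general position. Their union together with $P$ is a drawing of a graph $H_p$. Choose $q\ge 1$ so that Theorem~\ref{thm-rs} holds for each $H_p$ with the roots $P$.
Let $s=kq$ and $w=s+q+1$.

Let $G$ be a triangulation with at most $k$ odd vertices and edge-width at least $w$. We construct connected subgraphs $J_1,\ldots,J_p$ with at most $(k-p)q$ edges in total, whose insides
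are disjoint and contain all odd vertices. Initially, these are the odd vertices themselves. Let $G'$ be obtained from $G$ by contracting the inside of each $J_j$ to a vertex $u_j$. Then $G'$ has a 2-cell
drawing in $\Sigma$ with faces of length at most three. Its edge-width is greater than $q$, since a shorter non-contractible cycle would give one of length at most $q+s$ in $G$.

Suppose that two of the vertices $u_j$ lie in the inside of a connected subgraph $J'$ of $G'$ with at most $q$ edges. Let $J$ be the connected subgraph of $G$ formed by the edges of $J'$ and
by the subgraphs $J_j$ with $u_j\in V(J')$. It has at most $s$ edges, so all its cycles are contractible. Replace by $J$ all subgraphs $J_j$ such that $u_j$ lies in the inside of $J'$. This decreases $p$,
adds at most $q$ edges, and preserves the required properties. We repeat this step as long as possible.

Now Theorem~\ref{thm-rs} applies to $G'$ and $H_p$. It identifies $\Sigma\setminus P$ with the complement of the insides of $J_1,\ldots,J_p$, so that disjoint cycles of $H_p$ correspond to disjoint cycles of $G$
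in the same isotopy classes. Let $\rho$ be the monodromy of $G$, transferred to $\Sigma\setminus P$ by this identification. The cycles of $H_p$ chosen for $\rho$ yield a system of bands of width $d$ in $G$.
These bands contain no odd vertices and have trivial monodromy, so they are 3-colorable.

There are at least $g-1$ of them, and thus $G$ has a Gr\"unbaum coloring by Theorem~\ref{thm-main}. If $G$ is not 4-colorable, then by the same theorem there are only $g-1$ of them.
By Lemma~\ref{lemma-curves}, the monodromy is then non-trivial around exactly one of $J_1,\ldots,J_p$, and there it has order three.
\end{proof}

It is natural to ask whether the logarithms in Theorems~\ref{thm-graphs} and~\ref{thm-main} can be removed. They enter only through Lemma~\ref{lemma-gap}, and that lemma does need them:
if the curvature is negative throughout a band, the layers of $B'$ can shrink geometrically from one side to the other without vanishing. Bands of constant width would
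therefore require a different argument.

\begin{thebibliography}{99}
\bibitem{AABH} M.~O. Albertson, H.~Alpert, s.-m. belcastro and R.~Haas, Gr\"unbaum colorings of toroidal triangulations, \emph{J. Graph Theory} 63 (2010), 68--81.
\bibitem{AM} M.~O. Albertson and E.~H. Moore, Extending graph colorings, \emph{J. Combin. Theory Ser. B} 77 (1999), 83--95.
\bibitem{AS} M.~O. Albertson and W.~R. Stromquist, Locally planar toroidal graphs are 5-colorable, \emph{Proc. Amer. Math. Soc.} 84 (1982), 449--457.
\bibitem{AH} K.~Appel and W.~Haken, Every planar map is four colorable, Parts I and II (Part II with J.~Koch), \emph{Illinois J. Math.} 21 (1977), 429--567.
\bibitem{Dv} Z.~Dvořák, Lectures on graph minors, Lessons 5 and 6, Charles University, \url{https://iuuk.mff.cuni.cz/~rakdver/minory/}.
\bibitem{DMSS} Z.~Dvořák, B.~Moore, M.~Seifrtová and R.~Šámal, Precoloring extension in planar near-Eulerian-triangulations, arXiv:2312.13061.
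\bibitem{ER} P.~Erdős and R.~Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.
\bibitem{Fisk77} S.~Fisk, Geometric coloring theory, \emph{Adv. Math.} 24 (1977), 298--340.
\bibitem{Fisk78} S.~Fisk, The nonexistence of colorings, \emph{J. Combin. Theory Ser. B} 24 (1978), 247--248.
\bibitem{Gallai} T.~Gallai, Kritische Graphen I, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963), 165--192.
\bibitem{Gr} B.~Gr\"unbaum, Conjecture 6, in \emph{Recent Progress in Combinatorics}, Academic Press, 1969, p.~343.
\bibitem{HRS} J.~Hutchinson, R.~B. Richter and P.~Seymour, Colouring Eulerian triangulations, \emph{J. Combin. Theory Ser. B} 84 (2002), 225--239.
\bibitem{IKMMS} Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar and T.~Sonobe, Three-edge-coloring (Tait coloring) cubic graphs and nowhere-zero 4-flow for graphs on the torus, \emph{Proc. SODA 2026}, 6133--6165; arXiv:2505.07002.
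\bibitem{Kochol} M.~Kochol, Polyhedral embeddings of snarks in orientable surfaces, \emph{Proc. Amer. Math. Soc.} 137 (2009), 1613--1619.
\bibitem{KMMNNOV} M.~Kotrbčík, N.~Matsumoto, B.~Mohar, A.~Nakamoto, K.~Noguchi, K.~Ozeki and A.~Vodopivec, Gr\"unbaum colorings of even triangulations on surfaces, \emph{J. Graph Theory} 87 (2018), 475--491.
\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.
\bibitem{PT} L.~Postle and R.~Thomas, Hyperbolic families and coloring graphs on surfaces, \emph{Trans. Amer. Math. Soc. Ser. B} 5 (2018), 167--221.
\bibitem{RS7} N.~Robertson and P.~D. Seymour, Graph minors. VII. Disjoint paths on a surface, \emph{J. Combin. Theory Ser. B} 45 (1988), 212--254.
\bibitem{RS12} N.~Robertson and P.~D. Seymour, Graph minors. XII. Distance on a surface, \emph{J. Combin. Theory Ser. B} 64 (1995), 240--272.
\bibitem{RV} N.~Robertson and R.~Vitray, Representativity of surface embeddings, in \emph{Paths, Flows, and VLSI-Layout}, Springer, 1990, 293--328.
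\bibitem{Th} C.~Thomassen, Five-coloring maps on surfaces, \emph{J. Combin. Theory Ser. B} 59 (1993), 89--105.
\bibitem{Ulrigg} A.~Ulrigg, Gr\"unbaum's edge-coloring conjecture fails in every orientable genus at least three, arXiv:2612.12823.
\end{thebibliography}

\end{document}
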